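\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\casc}{casc}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cI}{\mathscr I}
\newcommand{\cR}{\mathscr R}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{Variable Length Memory Chains:\\
a short proof of the characterization\\ of stationary probability measures}
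\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'enac, Chauvin, No\^us, Paccaut and Pouyanne showed that the stationary
probability measures of a non-null Variable Length Memory Chain (VLMC)
correspond to the normalized non-negative left-fixed vectors of a matrix $Q$
built from longest internal suffixes. We give a short, self-contained proof of
their theorem. The stationarity equations are read as a recursion on words,
which passes additivity on from each word to its left extensions. The measures
are therefore constructed without any combinatorics of suffixes. The matrix
enters only afterwards, through a factorization $Q=KL$ and the correspondence
between fixed vectors of $KL$ and of $LK$.

The argument also describes all stationary probability measures when transition
probabilities are allowed to vanish.
\end{abstract}

\tableofcontents

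\section{Introduction}
\label{sec:intro}

A Variable Length Memory Chain (VLMC) writes a random text one letter at a time.
Before each draw, it reads its past, most recent letter first, until it
recognizes a leaf of a given tree. This leaf, called a \emph{context}, selects
the law of the new letter. When the tree is infinite, the memory is unbounded
and a stationary regime may fail to exist.

\medskip
This paper gives a short proof of the theorem of \citet{CCNPP21} that describes
the stationary probability measures of such a chain.

\medskip
Here is the setting in brief; definitions are in Section~\ref{sec:def}. The chain
lives on the set $\cR$ of right-infinite words. It moves from $r$ to $\alpha r$
with probability $q_c(\alpha)$, where $c=\cont(r)$ is the context with which $r$
begins. The longest internal suffix (LIS) of a finite context, together with the
letter before it, is its \emph{alpha-LIS}. The set $\cS$ of these words indexes
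an explicit non-negative matrix $Q$ and a family of \emph{cascade series}, whose
sums are denoted by $\kappa_{\alpha s}$.

\begin{theo*}[\citealp{CCNPP21}]
Suppose that no $q_c(\alpha)$ vanishes. If some cascade series diverges, there is
no stationary probability measure. Otherwise,
$\pi\mapsto(\pi(\alpha s\cR))_{\alpha s\in\cS}$ is a bijection from the
stationary probability measures onto the non-negative solutions $v$ of
\[
vQ=v,\qquad \sum_{\alpha s\in\cS}v_{\alpha s}\kappa_{\alpha s}=1.
\]
\end{theo*}

The substantial part of the theorem is the construction of a measure from a
vector $v$. The original proof writes a closed formula for the mass of a cylinder
$w\cR$ in terms of the LIS of $w$. It checks additivity by following what happens
to the LIS and to the cascade when a letter is appended to $w$, then makes a
second computation for stationarity. Injectivity and the inclusion of the image
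are proved in two further steps.

\medskip
We take as unknown the law $x$ of the context instead of $v$. Once $x$ is given,
the stationarity equations compute the mass of $\alpha w\cR$ from that of $w\cR$,
so that they \emph{define} a function $m_x$ on words. The main observation is
that $m_x$ is a measure as soon as it gives back $x$ on the contexts, because the
recursion then carries additivity from $w$ to $\alpha w$. Stationarity and
uniqueness hold by construction, and no LIS is involved. It remains to see that
the condition on $x$ reads $x=xLK$, for two matrices such that $Q=KL$. The whole
bijection is then the pair of equations
\[
v=xL,\qquad x=vK.
\]
Non-nullness serves only to rule out atoms and cylinders of mass zero.

\medskip
Let us situate this in earlier work. Context tree models go back to
\citet{Rissanen83}. Their stationary laws are $g$-measures in the sense of
\citet{Keane72}, for a possibly discontinuous $g$; see \citet{GP13} and
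\citet{FGP19} for existence criteria in that framework. Two infinite trees, the
comb and the bamboo blossom, were solved by \citet{CCPP10}, who also express a
given stationary measure as a letter-by-letter product. The general theorem
appeared for two letters in \citet{CCPP18}, is surveyed in \citet{CCPP19}, and is
the main result of \citet{CCNPP21}. We know of no earlier proof other than
theirs.

The notions of alpha-LIS and cascade, the matrix $Q$, the equations that a
stationary measure must satisfy and the recourse to Kolmogorov's extension
theorem all come from these papers. Two other ingredients are classical. Passing
from $KL$ to $LK$ is standard linear algebra, familiar in symbolic dynamics from
\citet{Williams73}. Looking at an atom of largest mass is a folklore device for
stationary measures. The contribution of the present paper is the inductive proof
of additivity in Lemma~\ref{lem:rec}, and the reduction of the theorem to that
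lemma by factorizing~$Q$.

\medskip
Section~\ref{sec:def} contains the definitions and the statements.
Section~\ref{sec:null} removes the non-nullness assumption. Proofs are gathered
in Section~\ref{sec:proofs}, the complete proof of the theorem being
Section~\ref{sec:proofsMain}. An open problem and a cautionary example close the
paper.

\section{Definitions, notations and main results}
\label{sec:def}

The vocabulary is that of \citet{CCNPP21}, whose statements we quote with the
numbering of the arXiv version.

\subsection{Context trees and VLMC}

Fix a finite alphabet $\cA$ with at least two letters. Let $\cW$ be the set of
finite words, the empty word $\emptyset$ included. Let $\cR$ be the set of
right-infinite words, with the $\sigma$-algebra generated by the cylinders
$w\cR$, $w\in\cW$. We write $u=w\cdots$ when $w$ is a prefix of $u$, possibly
equal to $u$.

A \emph{context tree} is a prefix-closed set $\cT\subseteq\cW$, strictly
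containing $\{\emptyset\}$, with two properties. First, a node $w\in\cT$ has
either all or none of its children $w\beta$, $\beta\in\cA$, in $\cT$. Accordingly
it is called \emph{internal} or a \emph{finite context}. Second, at most
countably many $r\in\cR$ have all their finite prefixes in $\cT$; these are the
\emph{infinite contexts}. The sets of internal nodes, finite contexts and
infinite contexts are $\cI$, $\cC^f$ and $\cC^i$. A finite or infinite word
$w\notin\cI$ begins with exactly one context, denoted by $\cont(w)$.
\emph{All sums over $c$ below range over finite contexts.}

The tree is \emph{probabilised} by choosing a probability $q_c$ on $\cA$ for each
context $c$, finite or not. The associated \emph{VLMC} is the Markov chain on
$\cR$ that jumps from $r$ to $\alpha r$ with probability $q_{\cont(r)}(\alpha)$.
It is \emph{non-null} if all the $q_c(\alpha)$ are positive. A probability
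measure $\pi$ on $\cR$ is \emph{stationary} if one step of the chain preserves
it, that is, if
\begin{equation}
\label{eq:stat}
\pi(\alpha B)=\int_B q_{\cont(r)}(\alpha)\,\pi(dr)
\end{equation}
for every letter $\alpha$ and every measurable $B\subseteq\cR$. Since cylinders
determine probability measures, it is enough to require this for $B=w\cR$,
$w\in\cW$.

\begin{defi}[context marginal, proper measure]
The \emph{context marginal} of a probability measure $\pi$ on $\cR$ is the vector
$(\pi(c\cR))_{c\in\cC^f}$. We call $\pi$ \emph{proper} if this vector has sum
$1$, or equivalently if $\pi(\cC^i)=0$.
\end{defi}

\subsection{Alpha-LIS, cascades and factorization of $Q$}

Let $w$ be a non-empty finite word and let $s$ be its longest strict suffix that
belongs to $\cI$. Write $w=\beta_1\cdots\beta_p\alpha s$, where $p\geq0$ and
$\beta_1,\dots,\beta_p,\alpha$ are letters. The \emph{alpha-LIS} and the
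\emph{cascade} of $w$ are
\[
[w]=\alpha s,\qquad
\casc(w)=\prod_{k=1}^p q_{\cont(\beta_{k+1}\cdots\beta_p\alpha s)}(\beta_k).
\]
Put $\cS=\{[c]:c\in\cC^f\}$. Whenever an element of $\cS$ is written $\alpha s$
or $\beta t$, the Greek symbol is its first letter, so that $s$ and $t$ are
internal. The sums of the \emph{cascade series} and the entries of $Q$ are
\[
\kappa_{\alpha s}=\sum_{[c]=\alpha s}\casc(c),\qquad
Q_{\alpha s,\beta t}=\sum_{[c]=\alpha s,\ c=t\cdots}\casc(\beta c).
\]
Vectors are rows. Sums of non-negative terms are taken in $[0,+\infty]$, with
$0\cdot\infty=0$, so that products of non-negative matrices are associative. Set
\[
f(\pi)=\big(\pi(\alpha s\cR)\big)_{\alpha s\in\cS},\qquad
\cV=\Big\{v\in[0,+\infty)^{\cS}:\ vQ=v,\
\sum_{\alpha s\in\cS}v_{\alpha s}\kappa_{\alpha s}=1\Big\}.
\]

We introduce an $\cS\times\cC^f$ matrix $K$ and a $\cC^f\times\cS$ matrix $L$ by
\[
K_{\alpha s,c}=\casc(c)\,\ind{[c]=\alpha s},\qquad
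L_{c,\beta t}=q_c(\beta)\,\ind{c=t\cdots}.
\]
A finite context $c$ is not internal, so $\casc(\beta c)=\casc(c)\,q_c(\beta)$.
The definitions of $Q$ and $\kappa$ therefore read
\begin{equation}
\label{eq:KL}
Q=KL,\qquad \kappa_{\alpha s}=\sum_c K_{\alpha s,c}.
\end{equation}

\begin{exa}
Take the binary tree with contexts $00,010,011,1$, in this order. Their alpha-LIS
are $00,10,1,1$. With $\cS$ ordered as $00,10,1$,
\[
K=\begin{pmatrix}
1&0&0&0\\ 0&q_1(0)&0&0\\ 0&0&q_1(0)q_1(1)&1
\end{pmatrix},\quad
L=\begin{pmatrix}
q_{00}(0)&q_{00}(1)&q_{00}(1)\\
q_{010}(0)&q_{010}(1)&q_{010}(1)\\
q_{011}(0)&q_{011}(1)&q_{011}(1)\\
0&0&q_1(1)
\end{pmatrix}.
\]
The product $KL$ is the matrix displayed in \citet[Remark~2.19]{CCNPP21}.
\end{exa}

\subsection{Stationary measures}

Given a probability vector $x$ on $\cC^f$, define $m_x:\cW\to[0,1]$ by induction
on the length of words:
\begin{equation}
\label{eq:rec}
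m_x(\emptyset)=1,\qquad
m_x(\alpha w)=
\begin{cases}
q_{\cont(w)}(\alpha)\,m_x(w)&\text{if }w\notin\cI,\\[4pt]
\displaystyle\sum_{c=w\cdots}q_c(\alpha)\,x_c&\text{if }w\in\cI.
\end{cases}
\end{equation}
The first two statements hold for every VLMC, non-null or not.

\begin{lem}[reconstruction from the context marginal]
\label{lem:rec}
Let $x$ be a probability vector on $\cC^f$.

(i) A probability measure $\pi$ with context marginal $x$ is stationary if and
only if $\pi(w\cR)=m_x(w)$ for all $w\in\cW$.

(ii) A stationary probability measure with context marginal $x$ exists if and
only if $m_x(c)=x_c$ for all $c\in\cC^f$.
\end{lem}

Written with the matrices $K$ and $L$, the lemma turns into the following.

\begin{pro}
\label{pro:bij}
The map $f$ is a bijection from the set of proper stationary probability measures
onto $\cV$. The measure corresponding to $v\in\cV$ is given by
$\pi(w\cR)=m_{vK}(w)$.
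\end{pro}

Non-nullness is used through the next lemma, which is Lemma~2.16 of
\citet{CCNPP21}. We prove it anew.

\begin{lem}
\label{lem:nonnull}
A stationary probability measure of a non-null VLMC charges every cylinder and
has no atom. In particular, it is proper.
\end{lem}

Together, these give the theorem in its original form.

\begin{theo}[{\citealp[Theorem~2.18]{CCNPP21}}]
\label{th:main}
Consider a non-null VLMC.

(i) If it has a stationary probability measure $\pi$, then every
$\kappa_{\alpha s}$ is finite and
$\sum_{\alpha s\in\cS}\pi(\alpha s\cR)\,\kappa_{\alpha s}=1$.

(ii) If every $\kappa_{\alpha s}$ is finite, then $f$ is a bijection from the set
of its stationary probability measures onto $\cV$.
\end{theo}

\begin{cor}
\label{cor:unique}
A non-null VLMC has exactly one stationary probability measure if and only if its
cascade series converge and the non-zero vectors $v\geq0$ with $vQ=v$ and
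$\sum v_{\alpha s}\kappa_{\alpha s}<+\infty$ form exactly one half-line.
\end{cor}

These five statements are proved in Section~\ref{sec:proofsMain},
page~\pageref{sec:proofsMain}.

\begin{rem}
\label{rem:sign}
Corollary~\ref{cor:unique} is the uniqueness criterion announced in the
introduction of \citet{CCNPP21}, with the relevant class of left-fixed vectors
spelled out. Section~\ref{sec:appendix} shows that one cannot count all real
left-fixed vectors instead.
\end{rem}

\section{The case of vanishing transitions}
\label{sec:null}

When some $q_c(\alpha)$ vanish, Proposition~\ref{pro:bij} still describes the
proper stationary measures. The only other ones come from periodic words on which
the chain is trapped. Denote by $\sigma:\alpha r\mapsto r$ the shift on $\cR$.

\begin{defi}[deterministic cycle]
A \emph{deterministic cycle} is a periodic orbit $O\subseteq\cR$ of $\sigma$ such
that $q_{\cont(r)}(\alpha)=1$ whenever $\alpha r\in O$. The set of deterministic
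cycles that meet $\cC^i$ is denoted by $\cD$.
\end{defi}

Distinct cycles are disjoint, so $\cD$ is at most countable. The chain permutes
the points of a deterministic cycle $O$, so the uniform probability $u_O$ on $O$
is stationary.

\begin{theo}
\label{th:null}
The stationary probability measures of an arbitrary VLMC are exactly the convex
combinations
\[
\lambda\pi+\sum_{O\in\cD}\lambda_O\,u_O,
\]
where $\pi$ is one of the measures of Proposition~\ref{pro:bij}, the first term
being omitted when $\lambda=0$. The weights are unique, and so is $\pi$ when
$\lambda>0$.
\end{theo}

The proof is in Section~\ref{sec:proofsNull}. Examples with vanishing transitions
and infinitely many stationary measures were given by \citet{CCPP10}. The link
between atoms of $g$-measures and periodic orbits is well known; see for instance
\citet{BCEG20} for the doubling map.

\section{Proofs}
\label{sec:proofs}

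\subsection{Proofs of Section~\ref{sec:def} (main theorem)}
\label{sec:proofsMain}

The only outside result needed is Kolmogorov's extension theorem, in this form:
if $m:\cW\to[0,1]$ satisfies $m(\emptyset)=1$ and
\begin{equation}
\label{eq:add}
\sum_{\beta\in\cA}m(w\beta)=m(w)
\end{equation}
for all $w\in\cW$, then there is a probability measure $\pi$ on $\cR$ such that
$\pi(w\cR)=m(w)$ for all $w\in\cW$.

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
(i) Take $B=w\cR$ in~\eqref{eq:stat}. If $w\notin\cI$, the integrand is the
constant $q_{\cont(w)}(\alpha)$. If $w\in\cI$, then $B$ is the disjoint union of
the cylinders $c\cR$ with $c=w\cdots$ and of a subset of the null set $\cC^i$, so
the integral is $\sum_{c=w\cdots}q_c(\alpha)x_c$. Thus stationarity says exactly
that $w\mapsto\pi(w\cR)$ obeys the recursion~\eqref{eq:rec}.

(ii) The condition is necessary by (i). Assume that it holds, and write $m=m_x$.
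The second line of~\eqref{eq:rec} is then valid for every $w\in\cT$, since for
$w\in\cC^f$ both lines give $q_w(\alpha)x_w$.

We prove~\eqref{eq:add} by induction on the length. For the empty word,
$\sum_\beta m(\beta)=\sum_c\sum_\beta q_c(\beta)x_c=1$. Suppose
that~\eqref{eq:add} holds for $w$, and let $\alpha$ be a letter. If $w\notin\cI$,
every $w\beta$ begins with the context $\cont(w)$, so
\[
\sum_\beta m(\alpha w\beta)
=q_{\cont(w)}(\alpha)\sum_\beta m(w\beta)
=q_{\cont(w)}(\alpha)\,m(w)=m(\alpha w).
\]
If $w\in\cI$, every $w\beta$ is in $\cT$, and a context that begins with $w$
begins with exactly one $w\beta$, so
\[
\sum_\beta m(\alpha w\beta)
=\sum_\beta\ \sum_{c=w\beta\cdots}q_c(\alpha)x_c
=\sum_{c=w\cdots}q_c(\alpha)x_c=m(\alpha w).
\]
Hence $m$ defines a probability measure. Its context marginal is $x$ by
assumption, and it is stationary by (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:bij}]
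Let $x$ be a probability vector on $\cC^f$. For $\beta t\in\cS$, the second line
of~\eqref{eq:rec} reads $m_x(\beta t)=(xL)_{\beta t}$. For $c\in\cC^f$, the first
line, applied until $[c]$ is reached, gives
\[
m_x(c)=\casc(c)\,m_x([c])=(xLK)_c.
\]
So Lemma~\ref{lem:rec} identifies the proper stationary probability measures with
the probability vectors $x$ such that $x=xLK$, and $f$ becomes $x\mapsto xL$. Now
\[
(x=xLK,\ v=xL)\iff(x=vK,\ v=xL)\iff(x=vK,\ v=vKL).
\]
By~\eqref{eq:KL}, the last equation is $v=vQ$, and the entries of $vK$ add up to
$\sum v_{\alpha s}\kappa_{\alpha s}$. Hence $x\mapsto xL$ is a bijection from
these probability vectors onto $\cV$, with inverse $v\mapsto vK$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonnull}]
The integrand in~\eqref{eq:stat} lies strictly between $0$ and $1$. Hence
$\pi(B)>0$ implies $0<\pi(\alpha B)<\pi(B)$, while $\pi(B)=0$ implies
$\pi(\alpha B)=0$. By induction from $B=\cR$, every cylinder has positive mass.
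If $\pi$ had atoms, then, $\pi$ being finite, one of them, say $\alpha r$, would
have the largest mass; but $r$ would be heavier. So there is no atom, and the
countable set $\cC^i$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:unique}]
Every stationary probability measure is proper by Lemma~\ref{lem:nonnull}. Thus
Proposition~\ref{pro:bij} gives (ii), as well as the equality in (i). In that
equality every $\pi(\alpha s\cR)$ is positive, so every $\kappa_{\alpha s}$ is
finite. Finally, the $\kappa_{\alpha s}$ are positive, so each half-line in the
corollary meets $\cV$ in exactly one point.
\end{proof}

\subsection{Proofs of Section~\ref{sec:null} (vanishing transitions)}
\label{sec:proofsNull}

\begin{proof}[Proof of Theorem~\ref{th:null}]
The stated combinations are stationary because~\eqref{eq:stat} is linear.
Conversely, let $\nu$ be a stationary probability measure. On singletons,
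\eqref{eq:stat} reads
\begin{equation}
\label{eq:atom}
\nu(\{\alpha r\})=q_{\cont(r)}(\alpha)\,\nu(\{r\}).
\end{equation}
Let $a$ be an atom. The masses of $a,\sigma a,\sigma^2a,\dots$ do not decrease,
so this sequence takes finitely many values and ends in a periodic orbit $O$. On
$O$ the masses are positive and equal, so $O$ is a deterministic cycle
by~\eqref{eq:atom}. If $r\in O$ and $\alpha r\notin O$, then $q_{\cont(r)}$ is
concentrated on a letter other than $\alpha$, and $\alpha r$ is not an atom. The
sequence therefore cannot enter $O$ from outside, and $a\in O$.

Since $\cC^i$ is countable, it follows that all the mass of $\cC^i$ lies on the
cycles of $\cD$. By~\eqref{eq:atom}, the restriction of $\nu$ to such a cycle is
$\nu(O)u_O$. Consequently $\nu-\sum_{O\in\cD}\nu(O)u_O$ is a non-negative measure
that satisfies~\eqref{eq:stat} and vanishes on $\cC^i$. It is zero or a multiple
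of a proper stationary probability measure. For uniqueness, observe that any
decomposition has $\lambda_O=\#O\cdot\nu(\{r\})$ for $r\in O\cap\cC^i$.
\end{proof}

\section{An open problem}

The arguments on atoms rely on the total mass being finite. For $\sigma$-finite
invariant measures their conclusion fails: the appendix of \citet{CCNPP21}
exhibits a non-null VLMC with such a measure that charges aperiodic infinite
contexts. We leave open the problem of finding an analogue of
Theorem~\ref{th:null} for these measures, on an arbitrary context tree.

\section{Appendix: a left-fixed vector that changes sign}
\label{sec:appendix}

This example, used only in Remark~\ref{rem:sign}, is a non-null VLMC with a
unique stationary probability measure whose matrix $Q$ has two independent real
left-fixed vectors. For $i,j\geq0$, put
\[
\varepsilon_i=2^{-\lfloor i/2\rfloor},\qquad \rho_j=2^{-j-1},\qquad
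a_{ij}=(1-\varepsilon_i)\ind{j=i-2}+\varepsilon_i\rho_j.
\]
Since $\varepsilon_0=\varepsilon_1=1$, the positive matrix $(a_{ij})$ is
stochastic. We realize it as in \citet[Remark~3.16]{CCNPP21}. Take the binary
tree with finite contexts $0^j10^i1$, set
$q_{0^j10^i1}(1)=a_{ij}/\sum_{k\geq j}a_{ik}$, and let $q_c$ be uniform on
infinite contexts. Then $[0^j10^i1]=10^i1$ and
$\casc(0^j10^i1)=\sum_{k\geq j}a_{ik}$. Indexing $\cS$ by $i$, we get
$Q=(a_{ij})$ and $\kappa_i=\sum_j(j+1)a_{ij}\in[1,+\infty)$.

The positive vector
$v_j=\sum_{n\geq0}\rho_{j+2n}\prod_{k=1}^n(1-\varepsilon_{j+2k})$ satisfies
$v_j\leq2^{-j}$ and $v_j=\rho_j+(1-\varepsilon_{j+2})v_{j+2}$. Summing over $j$
gives $\sum_iv_i\varepsilon_i=1$. Hence $vQ=v$, and
$\sum_iv_i\kappa_i=\sum_j(j+1)v_j$ is finite. Every element of $\cV$ is summable
because $\kappa_i\geq1$, and an irreducible stochastic matrix has at most one
invariant probability vector. So $\cV$ is a single point, and there is exactly
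one stationary probability measure.

On the other hand, the bounded vector
$y_i=(-1)^i\prod_{k=1}^{\lfloor i/2\rfloor}(1-2^{-k})^{-1}$ satisfies
$(1-\varepsilon_{j+2})y_{j+2}=y_j$ and $\sum_iy_i\varepsilon_i=0$, the series
converging absolutely. Thus $yQ=y$, and $y$ is not proportional to $v$.

\begin{thebibliography}{99}

\bibitem[Baake et~al.(2020)]{BCEG20}
M.~Baake, M.~Coons, J.~Evans and P.~Gohlke.
On a family of singular continuous measures related to the doubling map.
arXiv:2006.09755, 2020.

\bibitem[C\'enac et~al.(2010)]{CCPP10}
P.~C\'enac, B.~Chauvin, F.~Paccaut and N.~Pouyanne.
Variable length Markov chains and dynamical sources.
arXiv:1007.2986, 2010.

\bibitem[C\'enac et~al.(2018)]{CCPP18}
P.~C\'enac, B.~Chauvin, F.~Paccaut and N.~Pouyanne.
Characterization of stationary probability measures for Variable Length Markov
Chains. arXiv:1807.01075, 2018.

\bibitem[C\'enac et~al.(2019)]{CCPP19}
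P.~C\'enac, B.~Chauvin, F.~Paccaut and N.~Pouyanne.
Variable Length Markov Chains, Persistent Random Walks: a close encounter.
arXiv:1909.04475, 2019.

\bibitem[C\'enac et~al.(2021)]{CCNPP21}
P.~C\'enac, B.~Chauvin, C.~No\^us, F.~Paccaut and N.~Pouyanne.
Variable Length Memory Chains: characterization of stationary probability
measures. \emph{Bernoulli}, 27(3):2011--2039, 2021. arXiv:2004.07893.

\bibitem[Ferreira et~al.(2019)]{FGP19}
R.~F. Ferreira, S.~Gallo and F.~Paccaut.
Non-regular $g$-measures and variable length memory chains.
arXiv:1907.02442, 2019.

\bibitem[Gallo and Paccaut(2013)]{GP13}
S.~Gallo and F.~Paccaut.
On non-regular $g$-measures.
\emph{Nonlinearity}, 26:763--776, 2013. arXiv:1209.3141.

\bibitem[Keane(1972)]{Keane72}
M.~Keane.
Strongly mixing $g$-measures.
\emph{Invent. Math.}, 16:309--324, 1972.

\bibitem[Rissanen(1983)]{Rissanen83}
J.~Rissanen.
A universal data compression system.
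\emph{IEEE Trans. Inform. Theory}, 29(5):656--664, 1983.

\bibitem[Williams(1973)]{Williams73}
R.~F. Williams.
Classification of subshifts of finite type.
\emph{Ann. of Math.}, 98:120--153, 1973.

\end{thebibliography}

\end{document}
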